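# The Optimal Input of the Gaussian Channel with Duty Cycle and Power Constraints Has Geometrically Spaced Mass Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** A radio that must be silent for a given fraction of the time can be modeled by a Gaussian channel whose input has at least a prescribed probability of being zero. Zhang, Li and Guo showed that, under this constraint and an average power constraint, the capacity-achieving input is discrete with infinitely many mass points. This paper determines the asymptotic locations and probabilities of these points for every duty cycle and every signal-to-noise ratio. The $n$-th positive mass point is $a\rho^n+b+O(\rho^{-n})$, where $\rho=(1+2\lambda)/(1-2\lambda)$ and $\lambda$ is the derivative of capacity with respect to power. The number of points in $[-R,R]$ is therefore $2\log R/\log\rho+O(1)$. The points move continuously with the constraints and never split or merge. The rate lost by the best $K$-point input is found up to a factor $1+o(1)$. It is doubly exponentially small in $K$, whereas it is only exponentially small without a duty cycle constraint.

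**Index Terms.** Duty cycle constraint, capacity-achieving input, finite constellation, total positivity, entire function.

## I. Introduction

Half-duplex, cognitive and low-power radios spend part of their time not transmitting. If silence is treated as the symbol zero, this restriction becomes a lower bound on the probability of that symbol. Zhang, Li and Guo [1] studied the Gaussian channel under such a bound and an average power constraint. They proved that the optimal input is unique, symmetric and discrete, with infinitely many mass points but only finitely many in each bounded interval. Their proof is by contradiction, and it gives no asymptotic law for the points or their probabilities. We are not aware of a later result that does.

The discreteness argument goes back to Smith [2], who treated the peak-constrained channel, and much more is now known in that setting. Dytso, Yagli, Poor and Shamai [3] bounded the support size by counting zeros. The support size grows as the $4/3$ power of the peak amplitude: a lower bound of this order is in [4], and Li [5] and Fan, Zou, Gao and Wang [6] found the exact constant. Li [7] allowed in addition a power budget proportional to the peak power. Changes of the support with the amplitude are described in [8] and [6]. For general cost constraints, Fahs and Abou-Faycal [9] gave criteria for the support to be bounded or unbounded. None of these results locates the points of an infinite optimal support.

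Section III states our results. The mass points form an asymptotically geometric sequence, and its ratio is an explicit function of the slope of capacity. We also obtain the exact asymptotic loss of finite constellations.

The proofs are in Sections IV and V. One sufficiently wide gap in the support forces all later gaps to grow geometrically. The main difficulty is to show that such a gap exists, because the mass points could conceivably become dense and imitate a Gaussian tail. We exclude this using total positivity and Pólya's theory of entire functions.

Several ingredients come from work on the peak-constrained channel. The zero count is that of [3], and its use for continuity of the support follows [8]. Configurations that attain the maximal number of zeros through two Gaussian convolutions are used in [5], [7]. A Gaussian window and a band-limited test function are used to detect mass points in [6].

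## II. System Model

The channel is
$$Y=X+N,\tag{1}$$
where $N$ is standard Gaussian and independent of $X$. Let $\phi_v$ be the centered Gaussian density of variance $v$, let $\phi=\phi_1$, and let $\Phi$ be its distribution function. An input distribution $\nu$ has output density $f_\nu=\phi*\nu$ and mutual information $I(\nu)$, in nats. The map $I$ is weakly continuous on sets of bounded second moment [10].

Fix $\gamma>0$ and $0<q<1$. The capacity with power at most $\gamma$ and duty cycle at most $1-q$ is
$$C(\gamma,q)=\max_{\nu\in\Lambda(\gamma,q)}I(\nu),\qquad \Lambda(\gamma,q)=\{\nu:\nu(\{0\})\ge q,\ \mathsf E_\nu X^2\le\gamma\}.\tag{2}$$
Put $\Lambda(q)=\bigcup_\gamma\Lambda(\gamma,q)$.

We use the following facts from [1, Theorem 1 and Lemmas 5 and 6]. The maximizer $\mu$ in (2) is unique, has second moment $\gamma$, and has the form
$$\mu=\sum_{n\in\mathbb Z}p_n\delta_{x_n},\qquad 0=x_0<x_1<x_2<\cdots\to\infty,\quad x_{-n}=-x_n,\quad p_{-n}=p_n>0.\tag{3}$$
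There is a multiplier $\lambda\ge0$ such that $\mu$ maximizes
$$J(\nu)=I(\nu)-\lambda\mathsf E_\nu X^2$$
over $\Lambda(q)$. For any such $\lambda$, the function $D(\phi(\cdot-x)\|f_\mu)-\lambda x^2$ attains its maximum over $\mathbb R$ at every $x_n\neq0$.

## III. Main Results

### A. The Capacity-Achieving Input

We shall see that $\lambda$ is unique and lies in $(0,\frac12)$. Define
$$\rho=\frac{1+2\lambda}{1-2\lambda},\quad \tau=\Phi^{-1}\big(\tfrac12+\lambda\big),\quad b=\frac{(1-2\lambda)\tau}{2\lambda}-\frac{2\phi(\tau)}{1+2\lambda},\quad \kappa=2\lambda\tau+\frac{4\lambda\phi(\tau)}{1+2\lambda}.\tag{4}$$

**Theorem 1.** *For every $\gamma>0$ and $0<q<1$, the input (3) has the following properties.*

*a) $p_0=q$, $\lambda=\partial C/\partial\gamma$, and*
$$1+\frac{2(1-q)}{\gamma}<\rho<1+\frac2\gamma.\tag{5}$$

*b) There is $a=a(\gamma,q)>0$ such that, as $n\to\infty$,*
$$x_n=a\rho^n+b+O(\rho^{-n}).\tag{6}$$
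*In particular, $[-R,R]$ contains $2\log R/\log\rho+O(1)$ mass points as $R\to\infty$.*

*c) As $n\to\infty$,*
$$\log p_n=-\lambda x_n^2-\kappa x_n+O(1).\tag{7}$$

*d) For each $n$, both $x_n$ and $p_n$ are continuous functions of $(\gamma,q)$.*

The implied constants depend on $(\gamma,q)$. By Property (a), the duty cycle constraint is active at every signal-to-noise ratio. By Property (d), no mass point is ever created, split or merged, in contrast to the peak-constrained channel.

A duty cycle constraint with transition costs is also considered in [1], where a lower bound on capacity is maximized by a Markov input. The marginal of that input maximizes $I$ under the power constraint with a prescribed mass $q_0$ at zero. By Property (a), it is the optimizer for $(\gamma,q_0)$, so Theorem 1 describes it too.

### B. Finite Constellations

Write $C=C(\gamma,q)$. Let $C_K$ be the supremum of $I(\nu)$ over all $\nu\in\Lambda(\gamma,q)$ supported on at most $K$ points.

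**Theorem 2.** *For every $\gamma>0$ and $0<q<1$, as $n\to\infty$,*
$$C-C_{2n-1}\sim(1-2\lambda)\,p_n,\qquad C-C_{2n}\sim\big(\tfrac12-\lambda\big)\,p_n.\tag{8}$$
*Consequently $\log\log\frac1{C-C_K}=K\log\rho+O(1)$ as $K\to\infty$.*

Thus $\log\log(1/\epsilon)/\log\rho+O(1)$ points are necessary and sufficient to come within $\epsilon$ of capacity. Without the duty cycle constraint, the number needed is of order $\log(1/\epsilon)$, as shown by Wu and Verdú [11].

## IV. Proof of Theorem 1 (the Capacity-Achieving Input)

Section IV-A proves Property (a). Sections IV-B to IV-D show that the gaps eventually grow geometrically. Properties (b) and (c) are derived in Section IV-E, and Property (d) in Section IV-F. The letters $A$ and $c$ denote positive constants that may change from line to line.

### A. The Optimality Condition

Put $f=f_\mu$ and $s=1-2\lambda$. Define
$$g(y)=e^{-\lambda y^2-\beta},\qquad r=\log(f/g),\qquad u=\phi*r.\tag{9}$$
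Since $q\phi\le f\le1$, we have $r(y)=O(1+y^2)$, and $u$ is an even entire function. The function $D(\phi(\cdot-x)\|f)-\lambda x^2$ equals a constant minus $u(x)$. We can therefore choose $\beta$ so that
$$u\ge0\text{ on }\mathbb R,\qquad u(x_n)=u'(x_n)=0\quad(n\ne0).\tag{10}$$
For every $\nu$ of finite power, $I(\nu)=\int D(\phi(\cdot-x)\|f)\,\nu(dx)-D(f_\nu\|f)$. Hence
$$J(\mu)-J(\nu)=D(f_\nu\|f)+\int u\,d(\nu-\mu).\tag{11}$$

Let $m(y)=\mathsf E[X\mid Y=y]$ under $\mu$. This odd function is the derivative of the convex function $\log(f/\phi)=O(1+y^2)$, so $|m(y)|\le A(1+|y|)$. Also,
$$m'(y)=\operatorname{Var}(X\mid Y=y)>0,\qquad r'(y)=m(y)-sy,\qquad u'(x)=\mathsf E\,m(x+N)-sx.\tag{12}$$

*Proof of Property (a).* If $u(0)=0$, then (11) with $\nu=\mathcal N(0,\gamma)$ gives $I(\mu)\ge\frac12\log(1+\gamma)$. This is impossible because $\mu$ is not Gaussian. Thus $u(0)>0$.

Suppose $p_0>q$, and move a small mass $\epsilon$ from $0$ to $x_1$. Then $|f_\nu-f|\le A\epsilon f$, so the right side of (11) is $O(\epsilon^2)-\epsilon u(0)<0$. This contradicts optimality. Hence $p_0=q$, and (10) and (11) give
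$$J(\mu)-J(\nu)\ge D(f_\nu\|f)\qquad(\nu\in\Lambda(q)).\tag{13}$$

The derivative $u'$ vanishes at every mass point, including $0$. Thus $\mathsf E[m(Y)\mid X]=sX$, and the minimum mean-square error is
$$\mathsf E\,m'(Y)=\gamma-\mathsf E[Xm(Y)]=2\lambda\gamma .$$
So $\lambda$ is positive and unique. The multipliers are exactly the supergradients of the concave function $C(\cdot,q)$, which gives $\lambda=\partial C/\partial\gamma$.

Since $f$ is not Gaussian, $m$ is not linear, and $2\lambda\gamma$ is less than the linear estimation error $\gamma/(1+\gamma)$. In particular $0<s<1$. Since $u''(x_n)\ge0$ for $n\neq0$,
$$2\lambda\gamma=\sum_n p_n\,\mathsf E\,m'(x_n+N)>(1-q)s .$$
These two bounds are (5), because $\rho=1+4\lambda/s=2/s-1$. ∎

The contribution of one mass point to $r$ is the parabola
$$P_n(y)=\log\frac{p_n\phi(y-x_n)}{g(y)}=h_n-\frac s2\Big(y-\frac{x_n}s\Big)^2,\tag{14}$$
where $h_n$ is a constant. We have $e^r=\sum_ne^{P_n}$. Jensen's inequality for the convex function $r(y)+sy^2/2$ gives
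$$P_n\le r\le u+s/2.\tag{15}$$

### B. One Mass Point Controls Each Gap

**Proposition 1.** *For $n\ge1$ and $x_n\le x\le x_{n+1}$,*
$$u(x)\le\mathsf E\log\big(1+e^{P_n(x+N)}\big).\tag{16}$$

Say that a signed measure has *$k$ sign intervals* if $\mathbb R$ is partitioned into $k$ consecutive intervals, single points allowed, on which it is alternately a nonzero positive and a nonzero negative measure. Functions are regarded as densities. All measures below have at most polynomial growth. We use two classical facts.

* **(T1)** The kernel $\phi_v(x-y)$ is strictly totally positive. If $\eta$ has $k$ sign intervals, then $\phi_v*\eta$ has at most $k-1$ real zeros, counted with multiplicity [12].
* **(T2)** If all minors of a square matrix $B$ are nonnegative, then $\det B\le B_{jj}\det B^{(j)}$, where $B^{(j)}$ omits row and column $j$. This is the Hadamard–Fischer inequality [13].

**Lemma 1.** *Let $\nu$ be a positive measure supported on exactly $k$ points, and let $\tilde g(y)=e^{-\tilde\lambda y^2-\tilde\beta}$ with $0<\tilde\lambda<\frac12$. Then $\tilde r=\log(f_\nu/\tilde g)$ and $\phi_v*\tilde r$ each have at most $2k$ real zeros, counted with multiplicity.*

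*Proof.* Write $\tilde g=\phi*G$, where $G$ is a positive multiple of a Gaussian measure. The measure $\nu-G$ has $2k+1$ sign intervals, and $\tilde r$ has the same signs and zeros as $\phi*(\nu-G)$. Apply (T1) twice. ∎

**Lemma 2.** *Let $\eta$ have sign intervals $I_1<\dots<I_k$ with signs $\varsigma_1,\dots,\varsigma_k$. Suppose that $\xi_1<\dots<\xi_k$ and $\varsigma_j(\phi*\eta)(\xi_j)>0$ for all $j$. Then*
$$|(\phi*\eta)(\xi_j)|\le\int_{I_j}\phi(\xi_j-v)\,|\eta|(dv).$$

*Proof.* By (T1), all minors of the matrix $B_{ij}=\int_{I_j}\phi(\xi_i-v)|\eta|(dv)$ are positive. So $(B^{-1})_{ji}$ has sign $\varsigma_j\varsigma_i$. All terms in
$$\varsigma_j=\sum_i(B^{-1})_{ji}\,(\phi*\eta)(\xi_i)$$
therefore have the same sign, and $(B^{-1})_{jj}|(\phi*\eta)(\xi_j)|\le1$. By (T2), $(B^{-1})_{jj}\ge1/B_{jj}$. ∎

*Proof of Proposition 1.* We approximate $\mu$ by finite inputs for which the bound of Lemma 1 is attained.

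Let $\mu_k$ maximize $J$ over the symmetric members of $\Lambda(q)$ supported on at most $2k+1$ points. A maximizer exists because this class is weakly closed, and the superlevel sets of $J$ have bounded second moment and are weakly compact. Moving the mass of $\mu$ outside $[-x_k,x_k]$ to zero shows that $J(\mu_k)\to J(\mu)$. By (13), $\mu_k\to\mu$ weakly.

Let $t_1<\dots<t_l$ be the positive mass points of $\mu_k$. Define $g_k$ and $u_k$ as in (9), with the same $\lambda$ and a constant $\beta_k$. Identity (11) holds with $\mu_k,u_k$ in place of $\mu,u$. Moving a pair $\pm t_i$ by $\epsilon$, or transferring mass $\epsilon$ between two pairs, produces a $\chi^2$-divergence of order $\epsilon^2$ at the output. Hence $u_k'(t_i)=0$, and $u_k(t_i)$ does not depend on $i$. Choose $\beta_k$ so that this common value is zero.

Since $q\phi\le f_{\mu_k}\le1$, the functions $\phi*\log f_{\mu_k}$ converge locally uniformly to $\phi*\log f$. Some mass point of $\mu_k$ tends to $x_1$, so $\beta_k\to\beta$ and $u_k\to u$ locally uniformly.

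For large $k$ we have $u_k(0)>0$, while $u_k(x)\to-\infty$ as $|x|\to\infty$. So $u_k$ changes sign at some $z>0$. Together with the double zeros at $\pm t_i$, this accounts for all $4l+2$ zeros allowed by Lemma 1. (If $z=t_i$, that zero is triple.) Thus
$$u_k(x)=(z^2-x^2)Q(x),$$
where $Q\ge0$ is continuous and vanishes exactly at the points $\pm t_i$.

For small $\epsilon>0$, put
$$\tilde g(y)=g_k(y)e^{-\epsilon(y^2-1-z^2)}=(\phi*G)(y),\qquad \tilde r=\log(f_{\mu_k}/\tilde g).$$
Then $\phi*\tilde r=(z^2-x^2)(Q-\epsilon)$ has $4l+2$ sign changes. By Lemma 1 and (T1), each of $\mu_k-G$, $\tilde r$ and $\phi*\tilde r$ has exactly $4l+3$ sign intervals. All three are even and negative on the outermost intervals. Number the intervals from $-2l-1$ to $2l+1$.

Interval $2i$ of $\mu_k-G$ is $\{t_i\}$. Lemma 2 applied to $\mu_k-G$ shows that, on interval $2i$ of $\tilde r$,
$$0\le f_{\mu_k}-\tilde g\le\mu_k(\{t_i\})\,\phi(\cdot-t_i).$$
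Now let $x>t_1$ satisfy $u_k(x)>0$, and let $t_i$ be the largest mass point below $x$. For small $\epsilon$, the point $x$ lies in interval $2i$ of $\phi*\tilde r$. Apply Lemma 2 to $\tilde r$, insert the last bound, and let $\epsilon\to0$. This gives
$$u_k(x)\le\mathsf E\log\Big(1+\frac{\mu_k(\{t_i\})\,\phi(x+N-t_i)}{g_k(x+N)}\Big).\tag{17}$$

Finally, fix $x\in(x_n,x_{n+1})$ with $u(x)>0$; at all other points (16) is trivial. Along a subsequence, the point $t_i$ in (17) tends to some $t\in[x_n,x]$, and its mass tends to some $p\le\mu(\{t\})$. Pass to the limit by dominated convergence. Since $u(x)>0$, we must have $p>0$. Hence $t=x_n$ and $p\le p_n$, which proves (16). ∎

### C. The Output Density Is Not Comparable to $g$

**Proposition 2.** *The function $r$ is unbounded on $\mathbb R$.*

Let $\psi\not\equiv0$ be an even entire function with $|\psi(z)|\le Ae^{A|z|^2}$. Then $\psi(\sqrt\zeta)$ is entire of exponential type. Pólya's theorem on the indicator diagram [14, Ch. 5] provides a nonempty compact convex set $\mathcal K(\psi)\subset\mathbb C$ with two properties.

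* **(P1)** For every $\theta$, $\ \limsup_{R\to\infty}R^{-2}\log|\psi(Re^{i\theta})|=\max_{\sigma\in\mathcal K(\psi)}\operatorname{Re}(-\sigma e^{2i\theta})$.
* **(P2)** Every neighborhood of $\mathcal K(\psi)$ contains the compact support of a complex measure $\eta$ with $\psi(z)=\int e^{-\sigma z^2}\eta(d\sigma)$.

By (P1), any representation as in (P2) places $\mathcal K(\psi)$ in the convex hull of the support of $\eta$. Likewise, $\mathcal K(\psi_1+\psi_2)$ lies in the convex hull of $\mathcal K(\psi_1)\cup\mathcal K(\psi_2)$.

For $0\le\sigma_1<\sigma_2$, let $\Delta[\sigma_1,\sigma_2]$ be the closed disc with diameter $[\sigma_1,\sigma_2]$. We need two further consequences.

* **(P3)** If $|\psi(x+iy)|\le Ae^{\sigma_2y^2-\sigma_1x^2}$ everywhere, then $\mathcal K(\psi)\subset\Delta[\sigma_1,\sigma_2]$.
* **(P4)** Let $0<\alpha'<\alpha\le\pi/2$. If $\mathcal K(\psi)\subset\Delta[0,\sigma_2]\cap\{\operatorname{Re}\sigma\ge\sigma_2\sin^2\alpha\}$, then $|\psi(x+iy)|\le Ae^{\sigma_2y^2-cx^2}$ for $|y|\le x\tan\alpha'$.

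Statement (P3) is immediate from (P1). For (P4), the maximum of $\operatorname{Re}(-\sigma e^{2i\theta})$ on $\Delta[0,\sigma_2]$ is $\sigma_2\sin^2\theta$. It is attained at a single point, whose real part is also $\sigma_2\sin^2\theta$. For $|\theta|\le\alpha'$ this point is outside $\mathcal K(\psi)$, so (P2) and compactness give the bound.

*Proof of Proposition 2.* Suppose that $r$ is bounded. Put
$$w=e^r-1,\qquad \bar\mu=\sqrt{2\pi s}\sum_ne^{h_n}\delta_{x_n}.$$
By (14), $1+w(y)=\int\phi_s(v-sy)\bar\mu(dv)$. Since $1+w$ is bounded above, $\bar\mu$ has uniformly bounded mass on unit intervals. Since $1+w$ is also bounded away from zero, the gaps $x_{n+1}-x_n$ are bounded. Moreover, $w$ is even and entire, and
$$\begin{aligned}e^{-s\xi^2/2}\,w(x+i\xi)&=\int e^{i\xi(v-sx)}\phi_s(v-sx)\,\big(\bar\mu(dv)-dv\big),\\ e^{-\xi^2/2}\,u(x+i\xi)&=\int e^{i\xi(y-x)}\phi(y-x)\,r(y)\,dy.\end{aligned}\tag{18}$$
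Both right sides are bounded. Neither $u$ nor $w$ vanishes identically, because $u(0)>0$. By (P3),
$$\mathcal K(w)\subset\Delta[0,s/2],\qquad \mathcal K(u)\subset\Delta[0,1/2].$$

*Step 1: $u$ has Gaussian decay.* For $x_n\le x\le x_{n+1}$, Proposition 1 gives
$$u(x)\le\mathsf E\,e^{P_n(x+N)}\le A\exp\Big(-\frac{s(x_n/s-x)^2}{2(1+s)}\Big).$$
The gaps are bounded and $s<1$, so $0\le u(x)\le Ae^{-cx^2}$ on $\mathbb R$.

*Step 2: $w$ has Gaussian decay.* For large $x$, put $W=\phi(\cdot-x)$ and $H=wW$. Norms are those of $L^2(\mathbb R)$. By Step 1, (P4) and (18), the Fourier transform of $rW$ is $O(e^{-cx^2})$ on $|\xi|\le cx$. Plancherel's theorem gives
$$\|rW\|\le Ae^{-cx^2}+\frac Ax\|(rW)'\|.$$
By (18), $|H(y+iv)|\le Ae^{v^2}\phi(y-x)$. Shifting the contour gives $|\widehat H(\xi)|\le Ae^{-\xi^2/4}$. Splitting the integrals at $|\xi|=\Omega$ and $|y-x|=\Omega$, we obtain
$$\|H'\|+\|(\cdot-x)H\|\le2\Omega\|H\|+Ae^{-c\Omega^2}\qquad(\Omega\ge1).$$
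Since $r$ is bounded, $|r|$ is comparable to $|w|$, and $|r'|\le A|w'|$. The last two displays therefore imply
$$\|H\|\le Ae^{-cx^2}+\frac Ax\big(\Omega\|H\|+e^{-c\Omega^2}\big).$$
Taking $\Omega$ to be a small multiple of $x$ gives $\|H\|\le Ae^{-cx^2}$. Since $H(x)^2\le2\|H\|\|H'\|$ and $\|H'\|\le A$, we conclude that $|w(x)|\le Ae^{-cx^2}$.

We may now define $\sigma_0>0$ and $\alpha\in(0,\pi/2]$ by
$$\sigma_0=\min_{\sigma\in\mathcal K(w)}\operatorname{Re}\sigma=\frac s2\sin^2\alpha .$$

*Step 3: the mass points are dense.* For $d>\pi$, let
$$S(v)=(d^2-v^2)\frac{\cos^2(v/2)}{(\pi^2-v^2)^2}.$$
This function is integrable and entire of exponential type one, so its Fourier transform is bounded and supported on $[-1,1]$. It is nonpositive for $|v|\ge d$. Partial fractions give $\int\cos^2(v/2)(\pi^2-v^2)^{-1}dv=0$, and hence $\int S>0$.

Fix $0<\alpha'<\alpha$ and put $\omega=x\tan\alpha'$. By (P4), (18) and Fourier inversion,
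$$\int S(\omega(v-sx))\,\phi_s(v-sx)\,\big(\bar\mu(dv)-dv\big)=O(e^{-cx^2}).$$
The integral against $dv$ is asymptotic to $\omega^{-1}\phi_s(0)\int S$. So for large $x$ the integral against $\bar\mu$ is positive, and there is a mass point within $d/\omega$ of $sx$. Take $sx$ to be the midpoint of a gap, and then let $d\downarrow\pi$ and $\alpha'\uparrow\alpha$. We get
$$\limsup_{n\to\infty}\,(x_{n+1}^2-x_n^2)\le\ell:=4\pi s\cot\alpha.\tag{19}$$
By Jensen's formula, $u(\sqrt\zeta)$ has $O(R)$ zeros in $|\zeta|\le R$. Hence $\ell>0$, that is, $\alpha<\pi/2$.

*Step 4: a lower bound for $u$.* For $\operatorname{Re}\sigma>0$, convolution with $\phi$ sends $e^{-\sigma x^2}$ to $(1+2\sigma)^{-1/2}e^{-M(\sigma)x^2}$, where $M(\sigma)=\sigma/(1+2\sigma)$. The map $M$ sends the half-plane $\operatorname{Re}\sigma>\sigma_0$ onto the interior of $\Delta_0=\Delta[M(\sigma_0),1/2]$. This disc has radius $R_0=1/(4+8\sigma_0)$ and center $c_0=\frac12-R_0$.

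The set $\mathcal K(w)$ lies in $\mathcal E=\Delta[0,s/2]\cap\{\operatorname{Re}\sigma\ge\sigma_0\}$. The straight side of $\mathcal E$ has endpoints $\sigma_0\pm i\chi$, where $\chi=\frac s2\sin\alpha\cos\alpha$. Its image under $M$ is the arc
$$\Gamma=\{c_0-R_0e^{i\theta}:|\theta|\le\vartheta\},\qquad \vartheta=2\arctan\frac{2\chi}{1+2\sigma_0}\in\Big(0,\frac\pi2\Big).$$
The set $M(\mathcal E)$ is an intersection of two discs, so it is convex, and (P2) gives $\mathcal K(\phi*w)\subset M(\mathcal E)$.

We claim that $\mathcal K(\phi*w)$ meets $\Gamma$. Otherwise it lies in the interior of $\Delta_0$. Represent $\phi*w$ by a measure compactly supported in that interior, and pull the representation back by $M$. Gaussian convolution is injective on bounded functions, so $w$ is then represented by a measure compactly supported in $\operatorname{Re}\sigma>\sigma_0$. This contradicts the definition of $\sigma_0$.

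For every $0<\sigma<\sigma_0$ we have $|r(x)|\le Ae^{-\sigma x^2}$ and $|w(x)-r(x)|\le Aw(x)^2\le Ae^{-2\sigma x^2}$. Using $|(\phi*\psi)(x+iy)|\le e^{y^2/2}(\phi*|\psi|)(x)$ and (P3), we find
$$\mathcal K(u)\subset\Delta_0,\qquad \mathcal K(\phi*(w-r))\subset\Delta[M(2\sigma_0),1/2]\subset\Delta_0\setminus\Gamma.$$
Now $\phi*w=u+\phi*(w-r)$, and the points of $\Gamma$ are extreme points of $\Delta_0$. So $\mathcal K(u)$ meets $\Gamma$, and (P1) gives
$$\limsup_{x\to\infty}x^{-2}\log u(x)\ge R_0\cos\vartheta-c_0.\tag{20}$$

*Step 5: an upper bound for $u$.* We argue as in Carlson's theorem. Let $R>R_0$. By (P2), the function
$$V(\zeta)=u(\sqrt\zeta)\exp\big(c_0\zeta-R\zeta/\cos\vartheta\big)$$
is bounded in the sector $|\arg\zeta|<\vartheta$. It has a zero of order at least two at each $x_n^2$, $n\ge1$. With $k=\pi/(2\vartheta)>1$, the map $\zeta\mapsto\zeta^k$ takes the sector onto a half-plane. Dividing out Blaschke factors gives, for $\zeta>0$,
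$$\log|V(\zeta)|\le A-2\sum_{n\ge1}\mathcal G(x_n^2/\zeta),\qquad \mathcal G(t)=\log\Big|\frac{1+t^k}{1-t^k}\Big|\ge0.$$
Expansion in power series gives
$$\int_0^\infty\mathcal G(t)\,dt=\sum_{j\ge1\text{ odd}}\frac{4k}{j^2k^2-1}=\pi\tan\vartheta.$$
By (19), Riemann sums for continuous, compactly supported minorants of $\mathcal G$ show that
$$\liminf_{\zeta\to\infty}\frac1\zeta\sum_{n\ge1}\mathcal G(x_n^2/\zeta)\ge\frac\pi\ell\tan\vartheta.$$
Letting $R\downarrow R_0$, we obtain
$$\limsup_{x\to\infty}x^{-2}\log u(x)\le\frac{R_0}{\cos\vartheta}-c_0-\frac{2\pi}\ell\tan\vartheta.\tag{21}$$

Together, (20) and (21) imply
$$\frac{\tan\alpha}{2s}=\frac{2\pi}\ell\le R_0\sin\vartheta\le2R_0\tan\frac\vartheta2\le\chi=\frac s2\sin\alpha\cos\alpha .$$
This says that $s^2\cos^2\alpha\ge1$, which is impossible since $s<1$. ∎

### D. Existence and Propagation of Wide Gaps

For $n\ge1$, put
$$L_n=x_n-x_{n-1},\qquad D_n=sx_n-x_{n-1}.$$

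**Lemma 3.** *The sequence $D_n$ is unbounded above.*

*Proof.* Suppose that $D_n\le A$ for all $n$. We show that $r$ is bounded, contrary to Proposition 2.

By (10) and (15), $P_n(x_{n+1})\le s/2$. If $D_{n+1}\le0$, then $P_n$ increases on $[x_n,x_{n+1}]$. Otherwise $h_n=P_n(x_{n+1})+D_{n+1}^2/(2s)\le A$. In both cases $P_n\le A$ on $[x_n,x_{n+1}]$. The positive part $P_n^+$ has Lipschitz constant $(2sh_n^+)^{1/2}$, so Proposition 1 gives
$$u\le A+(2sh_n^+)^{1/2}\quad\text{on }[x_n,x_{n+1}].$$

Let $\Theta(R)=1+\max_{|x|\le R}u(x)$. By (15), $h_n\le\Theta(x_n/s)$. Hence $\Theta(R)\le A_1\Theta(R/s)^{1/2}$ for a constant $A_1$ and all $R>0$. Iterating, and using $\Theta(R)=O(1+R^2)$, gives $\Theta\le A_1^2$. By (15), $r\le A_2$ for a constant $A_2$.

The function $v=A_2-r$ is nonnegative and satisfies $v''\le s$. So $|v'|\le\sqrt{2sv}$, and $\sqrt v$ is $1$-Lipschitz. Also $\phi*v=A_2-u\le A_2$. Therefore
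$$\sqrt{v(x)}\le\mathsf E\sqrt{v(x+N)}+1\le\sqrt{A_2}+1,$$
and $r$ is bounded. ∎

The function $m$ is increasing and maps onto $\mathbb R$. Define $0<y_1<y_2<\cdots$ by $m(y_n)=(x_{n-1}+x_n)/2$. Since $(X-x_{n-1})(X-x_n)\ge0$ almost surely, (12) gives $m'\ge(m-x_{n-1})(x_n-m)$. Thus $\log\frac{m-x_{n-1}}{x_n-m}$ has derivative at least $L_n$ wherever it is defined. It follows that, for $t\ge0$,
$$m(y_n-t)\le x_{n-1}+L_ne^{-L_nt},\qquad m(y_n+t)\ge x_n-L_ne^{-L_nt}.\tag{22}$$
In particular, $m\le x_{n-1}+1$ to the left of $y_n-1$, and $m\ge x_n-1$ to the right of $y_n+1$.

**Lemma 4.** *For all large $n$, we have $x_{n+1}\ge\rho x_n-A\sqrt{\log x_n}$ and $|y_n-x_n|\le A$.*

*Proof.* Define $T$ by $\Phi(T-1)=(1+s)/2$, and put $D^*=2+1/\phi(T+1)$. Suppose that $n$ is large and $D_n\ge D^*$. Put $z=y_n+T$.

Since $m$ is odd and increasing, its negative part contributes at least $-\mathsf E|m(N)|$ to $\mathsf E\,m(x+N)$ when $x\ge0$. So (12) and (22) give
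$$u'(x)\ge x_n\Phi(x-y_n-1)-A-sx\qquad(x\ge0).\tag{23}$$
As $u'(x_n)=0$, this forces $x_n<z$.

Let $\tilde m=(m-x_{n-1}-1)^+$, which vanishes to the left of $y_n-1$. From $u'(x_n)=0$ and the Cauchy–Schwarz inequality,
$$D_n-1\le(\phi*\tilde m)(x_n)\le Ax_n\,\Phi(x_n-y_n+1)^{1/2}.\tag{24}$$
Hence $z\le x_n+A\sqrt{\log x_n}$.

Write $(\phi*\tilde m)(x)=\int\Phi(x-v)\,d\tilde m(v)$. For $x\le z$, only arguments $x-v\le T+1$ occur, and for these $\phi/\Phi\ge\phi(T+1)$. Since $m-\tilde m$ is nondecreasing, on $[x_n,z]$ we have
$$u''+s\ge(\phi*\tilde m)'\ge\phi(T+1)\,(\phi*\tilde m)\ge\phi(T+1)(D_n-1)>1 .$$
Thus $u'>0$ on $(x_n,z]$, and $x_{n+1}>z$.

Evaluating (23) at $x_{n+1}$ now gives $x_{n+1}\ge\frac{1+s}{2s}x_n-A$, so $x_{n+1}-z\ge cx_n$. Integrating (23) over $[z,x_{n+1}]$ gives
$$0\ge-u(z)\ge(x_{n+1}-z)\Big(x_n-A-\frac s2(x_{n+1}+z)\Big)-Ax_n.$$
Therefore $x_{n+1}\ge 2x_n/s-z-A\ge\rho x_n-A\sqrt{\log x_n}$.

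Since $s\rho=2-s>1$, it follows that $D_{n+1}\ge cx_{n+1}\ge D^*$. Lemma 3 supplies arbitrarily large $n$ with $D_n\ge D^*$, so by induction all of the above holds for every large $n$. Finally, (24) with $D_n\ge cx_n$ gives $y_n\le x_n+A$, and $x_n<z$ gives $y_n>x_n-T$. ∎

### E. Locations and Probabilities

Let $n$ be large and put $\tau_n=y_n-x_n$. By Lemma 4, $\tau_n$ is bounded and $L_n\ge cx_n$. By (22),
$$\int_{y_n}^{y_{n+1}}|m(y)-x_n|\,dy\le2.\tag{25}$$

The function $r-P_n=-\log\Pr(X=x_n\mid Y=\cdot\,)$ has derivative $m-x_n$. On $[y_n+1,y_n+2]$ we have $|m-x_n|\le1$, so $m'\le2$ at some point $y$ of this interval. At that point $\mathsf E[(X-x_n)^2\mid Y=y]\le3$, so $\Pr(X=x_n\mid Y=y)\ge\frac12$. By (25), $r-P_n=O(1)$ throughout $[y_n,y_{n+1}]$.

The posterior odds of $x_j$ against $x_n$ are proportional to $e^{(x_j-x_n)y}$. Comparing with their values at $y_n$ and $y_{n+1}$ gives two bounds for later use:
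$$\begin{aligned}\Pr(X<x_n\mid Y=y)&\le Ae^{-L_n(y-y_n)}&&(y\ge y_n),\\ \Pr(X>x_n\mid Y=y)&\le Ae^{-L_{n+1}(y_{n+1}-y)}&&(y\le y_{n+1}).\end{aligned}\tag{26}$$

*Proof of Properties (b) and (c).* On $[y_{n-1},y_{n+1}]$, the function $m$ differs from $x_{n-1}+L_n1_{\{y>y_n\}}$ by at most $4$ in $L^1$. On the same interval, therefore,
$$r(y)=P_n(y)+L_n(y_n-y)^++O(1)=P_{n-1}(y)+L_n(y-y_n)^++O(1).$$
Average these three approximations against $\phi(y-x_n)$. The interval contains $\{|y-x_n|\le cx_n\}$. Outside it the errors are $O(x_n^2+y^2)$, so their contribution is negligible. Put $\Psi(t)=\mathsf E(t+N)^+=t\Phi(t)+\phi(t)$. Using (10), we obtain
$$\begin{gathered}D_n=L_n\Phi(-\tau_n)+O(1),\\ P_n(x_n)=-L_n\Psi(\tau_n)+O(1),\qquad P_{n-1}(x_n)=-L_n\Psi(-\tau_n)+O(1).\end{gathered}\tag{27}$$
By (14), $P_n(x_n)-P_n(x_{n+1})=\frac s2L_{n+1}(x_{n+1}-\rho x_n)$. Hence
$$\frac s2(x_{n+1}-\rho x_n)=\Psi(-\tau_{n+1})-\frac{L_n}{L_{n+1}}\Psi(\tau_n)+O(1/x_n).\tag{28}$$

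The right side is bounded, so $x_{n+1}=\rho x_n+O(1)$. Consequently $L_n/L_{n+1}=1/\rho+O(1/x_n)$ and $D_n/L_n=s/2+O(1/x_n)$. Since $\Phi(-\tau)=s/2$, the first relation in (27) gives $\tau_n=\tau+O(1/x_n)$.

By (4), $\frac2s\big(\Psi(-\tau)-\Psi(\tau)/\rho\big)=-(\rho-1)b$. So (28) becomes
$$x_{n+1}-b=\rho(x_n-b)+O(1/x_n).$$
Since $\sum x_n^{-2}<\infty$, the sequence $(x_n-b)\rho^{-n}$ has a positive limit $a$. Its increments are then $O(\rho^{-2n})$, which proves (6).

Finally, $P_n(x_n)=\log p_n+\lambda x_n^2+O(1)$ and $(1-1/\rho)\Psi(\tau)=\kappa$. So (27) gives (7). ∎

### F. Continuity in the Constraints

**Lemma 5.** *The real zeros of $u$ are exactly the nonzero mass points, and each has order two.*

*Proof.* For $0<\epsilon\le\frac12$, put $u_\epsilon=\phi_{1-\epsilon}*r$. There is $n_0$, independent of $\epsilon$, such that for $n\ge n_0$,
$$x_n<x_n/s<x_{n+1},\qquad u_\epsilon(x_n)\le-\epsilon,\qquad u_\epsilon(x_n/s)\ge1 .$$
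The first statement holds because $\rho>1/s$. The second holds because $\partial_\epsilon u_\epsilon=\frac12(s-\phi_{1-\epsilon}*m')$, and $(\phi_{1-\epsilon}*m')(x_n)\ge c(L_n-2)$ by (22). The third holds because $u_\epsilon(x_n/s)\ge h_n-s/2$, and $h_n\to\infty$ by (14) and (27).

Fix $j\ge n_0$, and let $Z$ be the number of zeros of $u$ in $|x|<x_j/s$, counted with multiplicity. We have $u_\epsilon(x)=\mathsf E\,u(x+i\sqrt\epsilon N)$. So at a zero $x_*$ of order $k$, the function $\epsilon^{-k/2}u_\epsilon(x_*+\sqrt\epsilon\,t)$ tends to a positive multiple of the Hermite polynomial $\mathsf E(t+iN)^k$. This polynomial has $k$ simple real zeros.

Fix a sufficiently small $\epsilon$. For each $n>j$, the function $u_\epsilon$ then has $Z+4(n-j)$ sign changes along a list of points that begins at $-x_n/s$ and ends at $x_n/s$. At these points $|u_\epsilon|$ is bounded below independently of $n$.

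Now replace $\mu$ by its restriction to $[-x_n,x_n]$. This changes $r$ by $\log\Pr(|X|\le x_n\mid Y=y)$. The change is $O(1+y^2)$ everywhere, and by (26) it is $O(e^{-L_{n+1}})$ for $|y|\le y_{n+1}-1$. So the change in $u_\epsilon$ tends to zero uniformly on $|x|\le x_n/s$, and the sign changes persist for large $n$.

The new function tends to $-\infty$ at both ends, which gives two more zeros. Lemma 1 yields $Z+4(n-j)+2\le4n+2$, that is, $Z\le4j$. The zeros in (10) already account for $4j$. ∎

*Proof of Property (d).* The function $C$ is concave in $(\gamma,q)$, hence continuous for $\gamma>0$ and $0<q<1$. Let $(\gamma_k,q_k)\to(\gamma,q)$. The corresponding optimizers are tight, and each weak limit lies in $\Lambda(\gamma,q)$ and achieves capacity. So they converge to $\mu$, and every $x_n$ is a limit of their mass points.

The two equations in (10), taken at mass points tending to $x_1$, show that the corresponding constants $\lambda$ and $\beta$ converge. The corresponding functions $u$ therefore converge locally uniformly in $\mathbb C$. By Lemma 5 and Hurwitz's theorem, in a fixed bounded interval there is eventually exactly one mass point near each $x_n$, and none elsewhere. Weak convergence then gives convergence of the probabilities. ∎

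## V. Proof of Theorem 2 (Finite Constellations)

Write $K=2n+1-k$ with $k\in\{1,2\}$. Since $\Phi(-\tau)=\frac12-\lambda$, we must show that $C-C_K\sim k\Phi(-\tau)p_n$. Theorem 1 gives $\sum_{j>n}p_jx_j^2=o(p_n)$. By (26) and $\tau_n\to\tau$,
$$\begin{aligned}\Pr(X=x_n\mid Y=x_n+z)&\to1&&(z>\tau),\\ \Pr(X=x_{n-1}\mid Y=x_n+z)&\to1&&(z<\tau).\end{aligned}\tag{29}$$

### A. Achievability

Delete from $\mu$ all points $x_j$ with $|j|>n$, and $k$ of the two points $\pm x_n$. Restore the total mass and the second moment by changing the probabilities of $x_1$ and $x_2$ by $O(p_nx_n^2)$. For large $n$, the resulting $\nu$ lies in $\Lambda(\gamma,q)$ and has $K$ points. By (10) and (11), $C-I(\nu)=D(f_\nu\|f)$.

Let $\pi(y)$ be the posterior probability of the deleted set under $\mu$. Then $f_\nu/f-1=-\pi+O(p_nx_n^2)$ uniformly in $y$. Bounding relative entropy by $\chi^2$-divergence and using (29),
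$$C-I(\nu)\le\int\pi^2f\,dy+o(p_n)=\sum_{x_j\text{ deleted}}p_j\,\mathsf E\,\pi(x_j+N)+o(p_n)=\big(k\Phi(-\tau)+o(1)\big)p_n.$$

### B. Converse

Let $F(t)=t\log t-t+1\ge0$. For $\nu\in\Lambda(\gamma,q)$, (13) gives
$$C-I(\nu)\ge D(f_\nu\|f)=\int F(f_\nu/f)\,f\,dy.\tag{30}$$
By (6), there is $\delta\in(0,1)$ such that the intervals $U_j=((1-\delta)x_j,(1+\delta)x_j)$, $j\ge1$, are disjoint. Define
$$d_j=\inf\Big\{\int_0^\infty F(f_\nu/f)\,f\,dy:\ \nu\in\Lambda(\gamma,q),\ \nu(U_j)=0\Big\}.$$
Each $d_j$ is positive. Otherwise, weak compactness and Fatou's lemma would give a $\nu$ with $\nu(U_j)=0$ and $f_\nu=f$ on a half-line. By analyticity $\nu=\mu$, which is a contradiction.

**Lemma 6.** $\liminf_{j\to\infty}d_j/p_j\ge\Phi(-\tau)$.

*Proof.* Take any inputs $\nu_j$ with $\nu_j(U_j)=0$, along any sequence $j\to\infty$. Split $f_{\nu_j}(x_j+z)/p_j$ into the contributions of the mass to the left and to the right of $U_j$. Unless they vanish identically, the first has logarithmic derivative at most $-\delta x_j-z$, and the second has logarithmic derivative at least $\delta x_j-z$.

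By Helly's selection theorem, along a subsequence both converge pointwise in $[0,\infty]$. The bounds on the logarithmic derivatives show that each limit is finite and positive at no more than one point. On the other hand, (29) gives $f(x_j+z)/p_j\to\phi(z)$ for $z>\tau$.

So for almost every $z>\tau$, the ratio $f_{\nu_j}/f$ at $x_j+z$ tends to $0$ or to $\infty$. Since $F(0)=1$ and $F(\infty)=\infty$, Fatou's lemma gives the lower bound $\int_\tau^\infty\phi(z)\,dz=\Phi(-\tau)$. ∎

Lemma 6 and the positivity of $d_j$ give $d_j\ge cp_j$ for all $j\ge1$. Hence $\min_{1\le j<n}d_j/p_n\to\infty$.

Let $\nu\in\Lambda(\gamma,q)$ have at most $K$ points. If it misses one of the intervals $\pm U_j$ with $j<n$, then (30) gives $C-I(\nu)\ge\min_{j<n}d_j$, which exceeds $2p_n$ for large $n$. Otherwise these intervals and the origin contain at least $2n-1$ of its points. It then misses at least $k$ of the two intervals $\pm U_n$, and (30) gives $C-I(\nu)\ge kd_n$. With Lemma 6, this proves (8). The last assertion of Theorem 2 follows from (6) and (7). ∎

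## VI. Concluding Remarks

Any nontrivial duty cycle constraint turns the optimal input of the Gaussian channel from a Gaussian distribution into a discrete one with asymptotically geometric support. The ratio, the offset and the decay of the probabilities as a function of location are all determined by the slope $\lambda$ of capacity. Finite constellations therefore approach capacity doubly exponentially fast, which supports the numerical method of [1].

The slope is confined to the range given by (5), but we have no closed form for it or for the scale $a$. The capacity-achieving process under the constraint with transition costs also remains unknown.
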